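# Limits of Diversity in Multi-agent Systems: Minority Games with Growing Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Minority Game with step payoffs, in which $N$ agents respond to $D=2^m$ states and start with random preferences of diversity $\rho$. Wong, Lim and Gao found that the variance of decisions falls as $1/\rho$ when the memory $m$ is small. We prove this law, with its constant and at infinite time, for a number of states that grows with the population. With real histories it holds up to $D\sim\sqrt{N/\rho}$, apart from a logarithmic factor. With random histories it holds whenever $\rho\alpha\to0$, where $\alpha=D/N$. This condition is sharp: for small $\alpha$ we prove that the variance per agent lies between two constant multiples of $1/\rho+\alpha$. Diversity therefore stops improving the efficiency at $\rho\sim1/\alpha$.

## I. Introduction

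Adaptive agents who share the same information tend to react together and overshoot. The Minority Game (MG) is the standard model of this behavior [1]. When the agents are many and their memory is short, the overshoot produces large fluctuations [2], which random initial preferences can reduce [3].

Wong, Lim and Gao made this effect quantitative [4,5]. In their scaling regime, the state moves in steps of nearly fixed size and ends on a small hypercube. This gives a variance $\sigma^2/N=f(\rho)/2\pi\rho$, which they confirmed by simulations for $m=1$ and $2$. Their derivation replaces each step by its average over samples, and they propose the result for memories that are not too large. They also argue that the exogenous game, whose states are drawn at random, obeys the same law. The range of memories was left open, as was the accumulation of the neglected fluctuations over infinite time.

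Other approaches mostly use linear payoffs. The replica method describes the asymmetric phase [6]. For the batch game, a generating functional analysis found a branch with $\sigma^2/N=O(\alpha)$ at small $\alpha$ for biased starts [7], and the formalism was later extended to real histories [8]. The dependence on the payoff function was studied in [9]. For step payoffs, Jefferies, Hart and Johnson identified Eulerian trails of the de Bruijn graph as attractors when the disorder is weak [10]; see also [11]. To our knowledge, none of this work gives a controlled estimate of the variance for step payoffs when $D$ grows with $N$.

Here we give such estimates, with proofs. The main tool is a linearization of the population's decisions that holds at all points of the phase space at once, so that it applies to the actual trajectory. It resembles the Bahadur representations of median regression [12], but its reference point may depend on the sample. We use standard covering, chaining and drift arguments [13–15], a first-moment count of Kac–Rice type, and the sprinkling device of random graph theory.

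Section II defines the game and states the results. Sections III and IV control the steps and set up the hypercube picture. Sections V and VI establish that picture for the exogenous and endogenous games. The variance is obtained in Sections VII and VIII, and Section IX discusses what remains open.

## II. The Minority Game

We use the model of [4] with two strategies per agent. Let $N$ and $R$ be odd, $D=2^m\ge2$, $\alpha=D/N$ and $\rho=R/N$. Agent $i$ has uniformly random strategies $\xi_i,\xi_i'\in\{\pm1\}^D$ and a bias $\omega_i$, which is a sum of $R$ random signs. These data are independent and form the *sample*.

Put $u_i=(\xi_i+\xi_i')/2$ and $d_i=(\xi_i-\xi_i')/2$. Let $k_\mu$ count the wins minus the losses of decision $+1$ in state $\mu$. Agent $i$ plays $\xi_i$ when her preference $p_i(k)=\omega_i+2d_i\cdot k$ is positive, and $\xi_i'$ otherwise. The total decisions in the $D$ states form the vector

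$$a(k)=U+G(k),\qquad U=\sum_iu_i,\qquad G(k)=\sum_id_i\,{\rm sgn}\,p_i(k).$$

All $p_i$ and $a^\mu$ are odd, so no ties occur.

The game starts at $k=0$. At time $t$ the state is $\mu(t)$, the outcome is $a_t=a^{\mu(t)}(k(t))$, and $k_{\mu(t)}$ changes by $-{\rm sgn}\,a_t$. In the *endogenous* game, $\mu(t+1)=2\mu(t)+\mathbf 1[a_t<0]\bmod D$, with $\mu(0)$ arbitrary. In the *exogenous* game, the states are independent and uniform. With $\langle\cdot\rangle$ the infinite time average, the variance of decisions is

$$\sigma^2=\tfrac14\left(\langle a_t^2\rangle-\langle a_t\rangle^2\right).$$

We take an upper limit on exceptional samples where the averages do not exist. The game is *symmetric* if each pair $(\mu(t),{\rm sgn}\,a_t)$ has frequency $1/2D$. The step size is

$$\Delta=Nq,\qquad q=\max_jP(\omega_i=j)=\sqrt{2/\pi R}\,\bigl(1+O(1/R)\bigr).$$

Throughout, $\rho\ge\rho_0$ for an arbitrary fixed $\rho_0>0$. Our first result describes the *scaling regime*.

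**Theorem 1.** *Let $N\to\infty$ and $\rho\to\rho_*\in[\rho_0,\infty]$, with $D$ either constant or tending to infinity. Suppose that*

*(a) the game is exogenous and $\rho\alpha\to0$, or*

*(b) the game is endogenous and $D\log^4(2+\Delta)/\Delta\to0$.*

*Let $v$ be the fractional part of a centered Gaussian of variance $\pi\rho_*/2$, with $v$ uniform on $[0,1)$ if $\rho_*=\infty$. Then*

$$2\pi\rho\,\frac{\sigma^2}{N}\to\frac14+S\quad\text{in distribution}.$$

*Here $S={\rm Var}\,v$ if $D\to\infty$. If $D$ is constant, $S$ is the empirical variance, normalized by $1/D$, of $D$ independent copies of $v$.*

The mean of the limit is

$$f=\frac14+\Bigl(1-\frac1D\Bigr)\Bigl[\frac1{12}+\sum_{j\ge1}\frac{e^{-\pi^3\rho_*j^2}}{\pi^2j^2}\Bigr],\tag{1}$$

which is the function found in [4]. For fixed $m$, both conditions reduce to $\rho\ll N$. For fixed $\rho$, they allow $D=o(N)$ in case (a) and $D=o(\sqrt N/\log^4N)$ in case (b).

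Our second result also covers the *saturation regime* $\rho\alpha\gtrsim1$, and allows $\alpha$ to stay positive as $N\to\infty$.

**Theorem 2.** *For every $A\ge1$ there are $\alpha_0,c,C>0$, depending only on $A$ and $\rho_0$, with the following property. If $\alpha\le\alpha_0$, then on a set of samples of probability at least $1-e^{-AD}$ the exogenous game is almost surely symmetric, and*

$$c\Bigl(\frac1\rho+\alpha\Bigr)\le\frac{\sigma^2}{N}\le C\Bigl(\frac1\rho+\alpha\Bigr).$$

No upper bound on $\rho$ is assumed. In particular, the $1/\rho$ law fails when $\rho\alpha\to\infty$ with $\alpha\le\alpha_0$.

We call an event *typical* if, for every $A$, its constants can be chosen so that it has probability at least $1-e^{-AD}$. The constants $c,C$ may change between occurrences. They depend only on $\rho_0$, $A$, and the constants $L,M$ introduced below. We always take $\alpha$ below a small threshold with the same dependence. The norm $\|\cdot\|$ is Euclidean. We use the scales

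$$\Gamma=\Delta\sqrt D+D,\qquad r_0=D/\Delta,\qquad K_0=\sqrt{\rho D},\qquad K=\alpha^{-1/6}K_0=\alpha^{1/3}\sqrt R.$$

Since $\Delta\asymp\sqrt{N/\rho}$, we have $\Delta K_0\asymp\sqrt{ND}$ and $\Gamma\le C\Delta K_0$.

## III. The Steps and Their Fluctuations

We use three standard facts [13].

- A ball of radius $r$ in $\mathbb R^D$ holds at most $(1+2r/r_0)^D$ points with mutual distances above $r_0$.
- The norm of a vector is at most twice its largest projection on a fixed set of at most $5^D$ unit vectors. The operator norm of an $n\times D$ matrix is at most twice its largest bilinear value on a fixed set of at most $9^{n+D}$ pairs of unit vectors.
- If $X=\sum c_jX_j$, where the $X_j\in[-1,1]$ are independent and centered and $\sum c_j^2\le1$, then $\mathbb Ee^{X^2/4}\le\sqrt2$.

Write $\bar G(k)=\mathbb EG(k)$ and $\tilde G=G-\bar G$. All points $k$ lie in $\mathbb Z^D$.

**Lemma 1.** *We have $\bar G^\mu(k)=g_\mu k_\mu$, where $g_\mu=g_\mu(k)$ satisfies*

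$$\max\Bigl\{\Delta\Bigl(1-\frac{2\|k\|^2}R\Bigr),\ \frac{cN}{\sqrt R+\|k\|}\Bigr\}\le g_\mu\le\Delta.$$

*Proof.* If $k_\mu=0$, take $g_\mu=\Delta$. Otherwise let $W=\omega+2\sum_{\nu\ne\mu}d^\nu k_\nu$ for one agent. Averaging over $d^\mu$ gives

$$g_\mu=N\,\frac{P(|W|<2|k_\mu|)}{2|k_\mu|}.$$

The interval contains $2|k_\mu|$ odd integers, each of probability at most $q$. This is the upper bound.

Multiplying the ratios $P(\omega=j+2)/P(\omega=j)=(R-j)/(R+j+2)$ gives $P(\omega=j)\ge q(1-j^2/2R)$ for all odd $j$. Since $\mathbb E(W-\omega)^2=2\sum_{\nu\ne\mu}k_\nu^2$, each odd integer in the interval has probability at least $q(1-2\|k\|^2/R)$.

Finally, $W$ has the law of $Y-Y'\pm1$, where $Y,Y'$ are independent, identically distributed and centered, with standard deviation at most $s=\sqrt R+\|k\|$. With probability at least $3/4$, $|Y|\le2s$. This range is covered by at most $5s/|k_\mu|$ disjoint half-open intervals of length $|k_\mu|$. By Cauchy–Schwarz, $P(|Y-Y'|<|k_\mu|)\ge c|k_\mu|/s$, and this event implies $|W|<2|k_\mu|$. ∎

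**Lemma 2.** *Typically, $\|U\|+\|a(0)\|\le C\sqrt{ND}$ and $\sup_k\|\tilde G(k)\|\le C\sqrt{ND\log(1/\alpha)}$.*

*Proof.* Both $U$ and $a(0)$ have independent components, so the first bound follows from the third fact above.

The $N$ hyperplanes $p_i=0$ produce at most $(e/\alpha)^D$ sign patterns. Symmetrization [14, Lemma 2.3.1] bounds the exponential moment of the supremum by that of $2\sup_k\|\sum_i\pm d_i\,{\rm sgn}\,p_i(k)\|$, with independent random signs. Summing over patterns and directions $\theta$, we get for small $\lambda>0$

$$\mathbb Ee^{\lambda\sup\|\tilde G\|}\le(5e/\alpha)^D\max_{\|\theta\|=1}\mathbb Ee^{8\lambda^2\sum_i(\theta\cdot d_i)^2}\le(5e/\alpha)^De^{C\lambda^2N}.$$

Take $\lambda^2=\alpha\log(1/\alpha)$ and apply Markov's inequality. ∎

Nearby points obey much better bounds, because few agents switch between them.

**Lemma 3.** *Fix $k'$ and $Q\ge D$. The following hold with absolute constants.*

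*(i) For fixed $k$, with probability at least $1-e^{-Q}$,*

$$\|\tilde G(k)-\tilde G(k')\|\le C\bigl(\sqrt{\Delta\|k-k'\|Q}+Q\bigr).\tag{2}$$

*(ii) With probability at least $1-e^{-Q}$, $\|\tilde G(k)-\tilde G(k')\|\le CQ$ for all $k$ with $\|k-k'\|\le r_0$.*

*(iii) The expected number of values of $G$ on this ball is at most $C^D$.*

*Proof.* Put $y=k-k'$. Given $d$, an agent switches between $k'$ and $k$ for exactly $|d\cdot y|$ odd values of $\omega$, hence with probability at most $q|d\cdot y|$. For a unit vector $\theta$, let $X=(\theta\cdot d)[{\rm sgn}\,p(k)-{\rm sgn}\,p(k')]$. Cauchy–Schwarz gives

$$\mathbb E|X|\le q\|y\|,\qquad \mathbb EX^2e^{|X|}\le4q\,\mathbb E\bigl[|d\cdot y|(\theta\cdot d)^2e^{2|\theta\cdot d|}\bigr]\le Cq\|y\|.$$

Thus $\mathbb Ee^{\lambda(X-\mathbb EX)}\le e^{C\lambda^2q\|y\|}$ for $0<\lambda\le1$. Sum over agents, take $\lambda^2=\min(1,Q/\Delta\|y\|)$, and use a union bound over $5^D$ directions. This proves (i). We also obtain $\|\bar G(k)-\bar G(k')\|\le\Delta\|y\|$.

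Let $\mathcal J$ be the family of sets of switching agents that occur for $\|y\|\le r_0$. For a set $J$ of $n$ agents, let $\Lambda_J$ be the operator norm of the matrix with rows $d_i$, $i\in J$. If $J\in\mathcal J$, then

$$\sum_{i\in J}|p_i(k')|\le2\sum_{i\in J}|d_i\cdot y|\le2\sqrt n\,\Lambda_Jr_0.$$

At most $(2et/n)^n$ odd vectors in $\mathbb Z^n$ have $\ell^1$ norm at most $t$. Hence $P(J\in\mathcal J\mid d)\le(4eq\Lambda_Jr_0/\sqrt n)^n$.

Now use $\binom Nn\le(eN/n)^n$, $Nqr_0=D$, $\Lambda_J^n\le(Cn)^{n/2}e^{\Lambda_J^2/32}$ and $\mathbb Ee^{\Lambda_J^2/16}\le\sqrt2\,9^{n+D}$. They give

$$\mathbb E\sum_{J\in\mathcal J}e^{(|J|+\Lambda_J^2)/32}\le1+\sqrt2\,9^D\sum_{n\ge1}\Bigl(\frac{CD}n\Bigr)^n\le C^D.$$

This proves (iii). It also proves (ii) by Markov's inequality, since $\|G(k)-G(k')\|\le2\Lambda_J\sqrt{|J|}\le|J|+\Lambda_J^2$ and the mean changes by at most $D$. ∎

The dynamics selects its own reference point $k'$, so the bound must hold for all candidates. There are many of them, but each is unlikely to have a small $\|a(k')\|$. These two effects cancel.

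To see this, condition on all $d_i$ and $\omega_i$, which fixes $G$. The $U^\mu$ are then independent sums of $n_\mu$ signs, where $n_\mu=\#\{i:d_i^\mu=0\}$. Each value of $U^\mu$ has probability at most $(1+n_\mu)^{-1/2}$. At most $(Cr/\sqrt D)^D$ odd vectors have norm at most $r$. Therefore

$$P(\|a(k)\|\le r\mid d,\omega)\le\Bigl(\frac{Cr}{\sqrt D}\Bigr)^D\Pi,\qquad \Pi=\prod_\mu(1+n_\mu)^{-1/2},\qquad\mathbb E\Pi^2\le\Bigl(\frac2N\Bigr)^D.\tag{3}$$

Fix a maximal set $\mathcal N\subset\mathbb Z^D$ that contains $0$ and has mutual distances above $r_0$. Every lattice point lies within $r_0$ of $\mathcal N$. If $r_0<1$, then $\mathcal N=\mathbb Z^D$.

**Lemma 4.** *Typically, Eq. (2) holds simultaneously for all $k'\in\mathcal N$ and all $k$, with $Q=D\log z$ and*

$$z=z(k',k)=2+\frac{\Delta\|k-k'\|+\|a(k')\|}D+\frac{\|k'\|}{K_0}.$$

*Proof.* Let $Z\in\{2,4,8,\dots\}$ and let $B$ be a large constant. For $k'\in\mathcal N$, let $F$ be the event that Eq. (2), with $Q=BD\log Z$ and a sufficiently large absolute constant, fails for some $k$ with $\|k-k'\|\le Zr_0$.

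Each such $k$ is within $r_0$ of one of at most $(2Z+3)^D$ points $k''\in\mathcal N$. Apply Lemma 3(i) to $(k',k'')$ and Lemma 3(ii) at $k''$. This gives $P(F)\le2(2Z+3)^DZ^{-BD}$.

The event $F$ depends only on $d$ and $\omega$. By Eq. (3) and Cauchy–Schwarz,

$$P\bigl(F,\ \|a(k')\|\le ZD\bigr)\le(CZ\sqrt\alpha)^DP(F)^{1/2}.$$

At most $(CZ/\sqrt\alpha)^D$ points of $\mathcal N$ have norm at most $ZK_0$. The sum over these points and over $Z$ is at most $\sum_Z(CZ^{(5-B)/2})^D$, which is below $e^{-AD}$ for large $B$. For a given pair $(k',k)$, choose $z\le Z<2z$. ∎

By Lemma 1, $\|\bar G(k)-\Delta k\|\le2\Delta K^3/R\le CD$ when $\|k\|\le K$. So typically, for $k'\in\mathcal N$ and $\|k\|,\|k'\|\le K$,

$$\|a(k)-a(k')-\Delta(k-k')\|\le CD\sqrt{z\log z}.\tag{4}$$

From now on the sample satisfies Lemmas 2 and 4.

## IV. The Hypercube Picture

We first locate the region where the decisions are nearly balanced.

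**Lemma 5.** *(i) For any constant $L$, $\|a(k)\|\le L\sqrt{ND}$ implies $\|k\|\le CK_0$.*

*(ii) There is $k^*\in\mathcal N$ with $\|k^*\|\le CK_0$ and $\|a(k^*)\|\le C\Gamma$.*

*Proof.* (i) If $\|k\|>K$, Lemmas 1 and 2 give

$$\|a(k)\|\ge\bigl(c\alpha^{-1/6}-C\sqrt{\log(1/\alpha)}\bigr)\sqrt{ND},$$

which exceeds $L\sqrt{ND}$ for small $\alpha$. If $\|k\|\le K$, use Eq. (4) with $k'=0$. Its right side is at most $zD/2+CD$, so $\Delta\|k\|\le C\sqrt{ND}$.

(ii) Let $k^*$ minimize $\|a\|$ on $\mathcal N$. Then $\|a(k^*)\|\le\|a(0)\|$, so $\|k^*\|\le CK_0$ by (i). Choose $k\in\mathcal N$ within $\Gamma/\Delta$ of $k^*-a(k^*)/\Delta$. Then $\|k\|\le CK_0\le K$ and $zD\le C\Gamma+2\|a(k^*)\|$. The right side of Eq. (4) is at most $zD/4+CD$. Hence

$$\|a(k^*)\|\le\|a(k)\|\le C\Gamma+\tfrac12\|a(k^*)\|.\qquad∎$$

Call $k^\circ\in\mathcal N$ a *center* if $\|k^\circ\|\le MK_0$ and $\|a(k^\circ)\|\le M\Gamma$, for a constant $M$. For any center, define

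$$b=\frac{U+\tilde G(k^\circ)}\Delta,\qquad x=k+b,\qquad\varepsilon=\frac{a(k)}\Delta-x,\qquad\zeta=\frac{\tilde G(k)-\tilde G(k^\circ)}\Delta.$$

Thus $x$ moves in exact unit steps, and $\varepsilon$ is the error of this idealization. Lemma 1 gives $\|x(k^\circ)\|\le C\Gamma/\Delta$, and

$$|\varepsilon^\mu-\zeta^\mu|\le\frac{2\|k\|^2}R|k_\mu|,\qquad\|b\|\le CK_0,\qquad\|k-k^\circ\|\le\|x\|+\frac{C\Gamma}\Delta.\tag{5}$$

Let $w^\mu=(|x^\mu|-1)_+$ measure the distance from the hypercube. A subscript $t$, as in $x_t$, denotes the component $\mu(t)$ at time $t$. We shall show that $\varepsilon_t$ and $w_t$ are small in mean square.

Call a state $\mu$ *misled* if $x^\mu a^\mu<0$. In that case $|x^\mu|\le|\varepsilon^\mu|$. Consider

$$\Phi(k)=\sum_\mu\sum_{j\ge1}(|x^\mu|-j)_+^2.$$

A step at a misled state raises $\Phi$ by exactly $(x^\mu)^2$. Any other step lowers it by exactly $(w^\mu)^2$. Hence

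$$\Phi(k(t+1))-\Phi(k(t))\le-w_t^2+2x_t^2\,\mathbf 1[\mu(t)\text{ misled}]\le-w_t^2+2\varepsilon_t^2.\tag{6}$$

## V. The Exogenous Game

Put $\gamma=\Delta/\sqrt D\asymp(\rho\alpha)^{-1/2}$ and $\eta=\gamma^{-2}(1+\gamma)\log(2+\gamma)$.

**Lemma 6.** *The exogenous game is almost surely symmetric, and $\langle\varepsilon_t^2+w_t^2\rangle\le C\eta$ for every center.*

*Proof.* Suppose first that $\|k\|\le K$. By Eq. (5),

$$z(k^\circ,k)\le z_0+\Delta\|w\|/D,\qquad z_0=C(1+\gamma)\ge2.$$

Lemmas 1 and 4 give $\|\varepsilon\|^2\le C(D/\Delta)^2z\log z$. For any $\delta>0$ and $s\ge0$,

$$(z_0+s)\log(z_0+s)\le\delta s^2+C_\delta z_0\log z_0,$$

as one sees by separating $s\le z_0$ from $s>z_0$. Therefore $\|\varepsilon\|^2\le\frac14\|w\|^2+C\eta D$.

Now suppose that $\|k\|>K$. Then $\|w\|\ge\|k\|-\|b\|-\sqrt D\ge\|k\|/2$. Write

$$a^\mu=g_\mu x^\mu+\bigl(U^\mu+\tilde G^\mu-g_\mu b^\mu\bigr).$$

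At a misled state, $|x^\mu|\le|b^\mu|+|U^\mu+\tilde G^\mu|/g_\mu$. Lemma 1 gives $1/g_\mu\le C\alpha^{-1/3}\|k\|/N$. By Lemma 2 and Eq. (5),

$$\sum_{\mu\text{ misled}}(x^\mu)^2\le C\alpha^{1/3}\log(1/\alpha)\|k\|^2\le\tfrac14\|w\|^2.$$

The same lemmas give $\|a\|/\Delta\le2\|k\|$, and so $\|\varepsilon\|\le C\|w\|$.

Average Eq. (6) over the uniform state. At every $k$ we obtain

$$\mathbb E[\Phi(k(t+1))-\Phi(k(t))\mid k(t)=k]\le-\frac{\|w\|^2}{2D}+C\eta,\qquad\|\varepsilon\|^2\le C(\|w\|^2+\eta D).$$

The drift is below $-1$ outside a finite set. By Foster's criterion, the chain almost surely enters a closed, positive recurrent class. A drift bound $-h+s$ for a nonnegative function, with $h,s\ge0$, implies $\mathbb E_\pi h\le\mathbb E_\pi s$ under the stationary law $\pi$ of that class [15, Theorem 14.3.7]. Thus $\mathbb E_\pi\|w\|^2\le C\eta D$ and $\mathbb E_\pi\|\varepsilon\|^2\le C\eta D$.

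Since $\mu(t)$ is independent of $k(t)$, the ergodic theorem gives the stated bound. Finally, $\mathbb E_\pi\|k\|<\infty$, so each $k_\mu$ has zero mean increment. Hence $\pi(a^\mu>0)=1/2$ for every $\mu$, which is symmetry. ∎

## VI. The Endogenous Game

Real histories can concentrate their visits on states with large errors. The de Bruijn graph limits this concentration, because its flows must balance [10,11].

Consider a block $B$ of $\ell$ consecutive steps, with visit counts $n_\mu(B)$ and net displacement $y_B$ of $k$. The two edges leaving $\mu$ are used $(n_\mu\pm y_B^\mu)/2$ times. Arrivals and departures at a state differ by at most one. Hence $n=\mathsf Pn+h$, where $\mathsf P$ averages over the two predecessors and $\|h\|_\infty\le\|y_B\|_\infty+1$. The operator $\mathsf P$ is a contraction in the maximum norm, and $\mathsf P^m$ averages over all states. Iterating $m$ times gives

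$$|n_\mu(B)-\ell/D|\le m(\|y_B\|_\infty+1).\tag{7}$$

In particular, a bounded trajectory is symmetric and visits every state infinitely often.

**Lemma 7.** *Under condition (b) of Theorem 1, for large $N$ the endogenous game is eventually periodic and symmetric. Moreover, $\langle\varepsilon_t^2+w_t^2\rangle\to0$, uniformly over typical samples and centers.*

*Proof.* Here $D/\Delta\to0$, so $\mathcal N=\mathbb Z^D$, $\Gamma\le2\Delta\sqrt D$ and $\rho D^2/N\to0$.

*Confinement.* Put $H_0=8\sqrt D$ and $H_1=\max(H_0,\|b\|)\le CK_0$. Suppose that $\|x\|_\infty\le H$ with $H_0\le H\le H_1$. Then $\|k\|\le C\sqrt\rho\,D$. By Eq. (5),

$$|\varepsilon^\mu-\zeta^\mu|\le\beta\bigl(|x^\mu|+|b^\mu|\bigr),\qquad\beta=CD^2/N,\qquad\beta\rho\to0.\tag{8}$$

Since $|b^\mu|\le C\sqrt\rho\,H$, this is $o(H)$.

Also $\|k-k^\circ\|\le C\sqrt DH$ and $z(k^\circ,k)\le C\Delta H$. Thus $\log z\le C(H/\sqrt D)\log\Delta$, and $Q/\Delta=o(H/\sqrt D)$ in Lemma 4. That lemma gives $\|\zeta\|=o(H)$. Uniformly in $H$, we therefore have $\|\varepsilon\|_\infty\le H/4$ for large $N$.

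At a visit to $\mu$, a component with $|x^\mu|>H/4\ge2$ moves one unit towards zero. Any other component ends within $H/4+1\le H/2$ of zero. So the trajectory never leaves the cube $\|x\|_\infty\le H$. By Eq. (7) it visits every state infinitely often, and therefore eventually stays in $\|x\|_\infty\le H/2$.

The trajectory starts at $x=b$. Repeating the argument from $H=H_1$, it ends in the finite set $\|x\|_\infty\le H_0$. It is thus eventually periodic and symmetric. We discard the transient.

*Size of the errors.* For $k,k'$ in this final cube or equal to $k^\circ$, we have

$$\|k-k'\|\le CD,\qquad\|a(k')\|\le C\Delta D,\qquad\|k'\|/K_0\le C\sqrt D.$$

So $z\le C\Delta$. Distinct lattice points are at least one unit apart, and Lemma 4 gives

$$\|\zeta(k)-\zeta(k')\|^2\le\kappa\|k-k'\|,\qquad\kappa=\frac{CD\log\Delta}\Delta.\tag{9}$$

Condition (b) implies $m^3\kappa\to0$.

We also need a bound on displacements. If $|y_B^\mu|=j$, then during $B$ the state $\mu$ is visited with at least $j$ different values of $x^\mu$, spaced by integers. Their absolute values sum to at least $j(j-1)/4$. Hence

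$$\|y_B\|^2\le4\sum_{t\in B}(1+|x_t|).\tag{10}$$

*Chaining in time.* Cut time into blocks of length $D^3=2^{3m}$ and subdivide them dyadically. Let $t_j$ be the start of the block of length $2^j$ containing $t$. Then

$$\zeta_t=\zeta^{\mu(t)}(k(t_{3m}))+\sum_{j=0}^{3m-1}\zeta_t^{(j)},\qquad\zeta_t^{(j)}=\zeta^{\mu(t)}(k(t_j))-\zeta^{\mu(t)}(k(t_{j+1})).$$

By Eq. (7), a block of length $D^3$ visits each state at most $CD^2$ times. By Eq. (9) with $k'=k^\circ$, $\|\zeta(k)\|^2\le C\kappa D$. The first term therefore has mean square at most $C\kappa$.

Split a block of length $2^{j+1}$ into its first half $B'$ and second half $B$. The term $\zeta_t^{(j)}$ vanishes on $B'$. On $B$ it is a component of one fixed vector, whose squared norm is at most $\kappa\|y_{B'}\|$. Use Eq. (7), the bound $\|y_{B'}\|\le CD$, and Eq. (10):

$$\sum_{t\in B}\bigl(\zeta_t^{(j)}\bigr)^2\le\kappa\Bigl(\frac{2^j}D+m\|y_B\|+m\Bigr)\|y_{B'}\|\le Cm\kappa\sum_{t\in B'\cup B}(1+|x_t|).$$

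Minkowski's inequality over the $3m+1$ terms gives

$$\langle\zeta_t^2\rangle\le Cm^3\kappa\,\langle1+|x_t|\rangle.$$

All states have frequency $1/D$, so Eq. (8) gives $\langle(\varepsilon_t-\zeta_t)^2\rangle\le C\beta^2(\langle x_t^2\rangle+\rho)$. Since $|x_t|\le1+w_t$, the two bounds yield

$$\langle\varepsilon_t^2\rangle\le o(1)\,\bigl(1+\langle w_t^2\rangle\bigr).$$

Summing Eq. (6) over a period gives $\langle w_t^2\rangle\le2\langle\varepsilon_t^2\rangle$. Both averages therefore tend to zero. ∎

## VII. The Scaling Regime

We now prove Theorem 1. In both cases $\gamma\to\infty$. By Lemmas 6 and 7, the game is typically symmetric, and $\chi=\langle\varepsilon_t^2+w_t^2\rangle\to0$ for any center with bounded $M$.

Let $v_\mu$ be the fractional part of $b^\mu$, and define the ideal outcome

$$\hat a_t=v_{\mu(t)}-\tfrac12+\tfrac12\,{\rm sgn}\,a_t.$$

By symmetry, its variance in time is exactly $\frac14+S_N$, where $S_N$ is the empirical variance of the $v_\mu$.

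Fix $0<\delta<1/2$, and let $\phi_\delta$ be the fraction of states with $v_\mu\notin(\delta,1-\delta)$. Consider a time at which $v_{\mu(t)}\in(\delta,1-\delta)$, $w_t<\delta$ and $|\varepsilon_t|<\delta$. Then $x_t$ equals $v_{\mu(t)}$ or $v_{\mu(t)}-1$ and has the sign of $a_t$. Hence $x_t=\hat a_t$. At all times $|x_t-\hat a_t|\le w_t+2$. With an absolute constant $C_0$, it follows that

$$\langle(a_t/\Delta-\hat a_t)^2\rangle\le C_0\bigl(\chi/\delta^2+\phi_\delta\bigr).\tag{11}$$

It remains to choose a center for which the law of the offsets $v_\mu$ is known.

If $\rho_*<\infty$, then $k^\circ=0$ is a center by Lemma 2, and $b=a(0)/\Delta$. The components of $a(0)$ are independent sums of $N$ signs, and $N/\Delta^2\to\pi\rho_*/2$. The central limit theorem shows that the offsets converge to independent copies of $v$.

If $\rho_*=\infty$, we reserve some randomness for the offsets. Fix $L\ge1$. Put $N_1=\lceil L^2\Delta^2\rceil$, which is below $N$ for large $N$, and $U'=\sum_{i\le N_1}u_i$. Typically $\|U'\|\le CL\Gamma$. Let $k^\circ$ minimize $\|a(k)-U'\|$ over the points of $\mathcal N$ in the ball of Lemma 5(ii), with a fixed rule for ties. Then

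$$\|a(k^\circ)\|\le\|a(k^*)\|+2\|U'\|,$$

so $k^\circ$ is a center, with $M$ depending on $L$.

Condition on all $d_i$ and $\omega_i$, and on $u_i$ for $i>N_1$. This fixes $k^\circ$, and $b$ becomes a constant plus $U'/\Delta$. The components of $U'$ are conditionally independent sums of signs. The number of signs in each is binomial with parameters $N_1$ and $1/2$. For an integer vector $j$ with a fixed entry $j_\mu\ne0$,

$$\bigl|\mathbb Ee^{2\pi i\,j\cdot b}\bigr|\le\Bigl(\frac{1+|\cos(2\pi j_\mu/\Delta)|}2\Bigr)^{N_1}\to e^{-\pi^2j_\mu^2L^2}.$$

The bounds on $\chi$ tend to zero for each fixed $A$ and $L$. We may therefore let $A$ and $L$ grow so slowly that $\chi\to0$ in probability. By Weyl's criterion, any fixed number of offsets then converge jointly to independent uniform variables, uniformly in their labels.

In either case $S_N\to S$ in distribution. When $D\to\infty$, this follows from the convergence of pairs and Chebyshev's inequality. Also $\limsup\mathbb E\phi_\delta\to0$ as $\delta\to0$. By Eq. (11), the standard deviations of $a_t/\Delta$ and $\hat a_t$ differ by a quantity that tends to zero in probability. Since $\Delta^2/4N=(1+o(1))/2\pi\rho$, Theorem 1 follows. ∎

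To obtain Eq. (1), note that $\mathbb Ev=\frac12$, and average the Fourier series

$$\bigl(v-\tfrac12\bigr)^2=\frac1{12}+\sum_{j\ge1}\frac{\cos2\pi jv}{\pi^2j^2}$$

using $\mathbb E\cos2\pi jv=e^{-\pi^3\rho_*j^2}$.

## VIII. The Saturation Regime

We now prove Theorem 2. Take $k^*$ as the center. Lemma 6 gives symmetry, and

$$\langle a_t^2\rangle\le C\Delta^2(1+\eta)\le C(\Delta^2+D),$$

because $(1+\gamma)\log(2+\gamma)\le C(1+\gamma^2)$. This is the upper bound.

The lower bound holds because the agents cannot balance all states well at any point of the phase space.

**Lemma 8.** *Typically, $\|a(k)\|\ge c\Gamma$ for every $k\in\mathbb Z^D$.*

*Proof.* Since $\Gamma\le C\sqrt{ND}$, Lemma 5(i) lets us restrict to a ball $\|k\|\le CK_0$. Let $\mathcal M$ be the number of values of $G$ on this ball.

Counting lattice points gives $\mathcal M\le(C\sqrt N/\Delta)^D$. The ball is also covered by $(C\sqrt{N/D})^D$ balls of radius $r_0$ about points of $\mathcal N$. Lemma 3(iii) then gives $\mathbb E\mathcal M\le(C\sqrt{N/D})^D$. Taking the better of the two bounds and using Markov's inequality, typically

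$$\mathcal M\le\bigl(C\sqrt{ND}/\Gamma\bigr)^D.$$

This event depends only on $d$ and $\omega$. By Eq. (3), the probability that it holds and that some value of $G$ gives $\|U+G\|\le c\Gamma$ is at most

$$\Bigl(\frac{C\sqrt{ND}}\Gamma\Bigr)^D\Bigl(\frac{Cc\,\Gamma}{\sqrt D}\Bigr)^D\Bigl(\frac2N\Bigr)^{D/2}\le(C'c)^D.$$

This is below $e^{-AD}$ for small $c$. ∎

In the exogenous game, therefore,

$$\langle a_t^2\rangle=\frac{\mathbb E_\pi\|a\|^2}D\ge c(\Delta^2+D).$$

By symmetry, zero is a median of $a_t$. The mean lies within one standard deviation of a median, so $\sigma^2\ge\langle a_t^2\rangle/8$. Dividing by $N$ completes the proof of Theorem 2. ∎

## IX. Discussions

We have shown that the scaling law of [4] survives the accumulation of errors over infinite time, for numbers of states that grow as powers of $N$. When both $D$ and $\rho$ are large within the range of Theorem 1, the variance per agent is $(1+o(1))/6\pi\rho$ with probability tending to one.

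For the exogenous game, the end of the scaling regime is now known. The variance is of order $\Delta^2+D$, and the two terms cross at $\rho\sim N/D$. At fixed memory this is the scale $\rho\sim N$ at which kinetic sampling sets in [4]. At fixed small $\alpha$ it is a diversity independent of $N$. Beyond it, further diversity can change the variance only by a constant factor. The floor $\sigma^2/N\asymp\alpha$ has the same order as the low-volatility branch that Heimel and Coolen obtained for the batch game with linear payoffs [7].

Several questions remain open. Theorem 1 describes the limiting distribution over samples, and does not control the contribution of rare samples to the sample average. In the saturation regime we determine only the order of the variance, so the calculations of [4,5] remain more detailed for $m=1$ and $2$. Our threshold $\alpha_0$ is a small constant and does not locate the phase transition. For real histories, our argument stops near $D\sim\Delta$, where the uniform error bound for one step becomes as large as the step itself. We have not determined whether the endogenous game follows the exogenous one from there up to $D\sim\Delta^2$.
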